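\documentclass[12pt]{amsart}
\usepackage[left=20mm,right=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Temp}{\mathrm{Temp}_{\mathrm{ind}}}
\newcommand{\fo}{\mathfrak{o}}
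\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title[Reflections and formal degrees for $\mathrm{G}_2$]
{Reflections and the Hiraga--Ichino--Ikeda conjecture on formal degrees for $\mathrm{G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takanashi's theorem that the Hiraga--Ichino--Ikeda conjecture for $p$-adic $G_2$ follows from the twisted character identities relating $G_2$ to $\PGSO_8$.
We write the conjugacy class of triality as a product of two classes of reflections.
The spectral expansion of its orbital integral then comes from one intertwining operator for $\SO_{10}$ and an elementary inequality.
The group $E_6$ is not needed.
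\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field and $G$ a split reductive group over $F$.
The local Langlands correspondence should divide the irreducible representations of $G(F)$ into finite packets indexed by $L$-parameters.
Such packets were constructed by Arthur \cite{Art13} for symplectic and orthogonal groups, and by Gan and Savin \cite{GS23} for $G_2$.

The tempered representations also carry the Plancherel measure, whose mass at a discrete series representation $\pi$ of a semisimple group is the formal degree $d(\pi)$.
Hiraga, Ichino and Ikeda \cite{HII08} predicted this measure in terms of parameters.
If $\pi$ has parameter $\phi$ and corresponds to the representation $\rho_\pi$ of the centralizer $S_\phi$, their formula is
\begin{equation}\label{eq:HII}
 d(\pi)=\frac{\dim\rho_\pi}{\abs{S_\phi}}\,\abs{\gamma(0,\Ad\circ\phi,\psi)}.
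\end{equation}

Shahidi \cite{Sha92} related residues of intertwining operators to singular twisted orbital integrals.
Combined with twisted character identities, this idea gave \eqref{eq:HII} for the stable discrete series of $U_3$ in \cite{HII08}.
Beuzart-Plessis \cite{BP25} extended the method to all discrete series of symplectic and even orthogonal groups.
Takanashi \cite{Tak26a} carried it over to $G_2$, assuming the character identities between $G_2$ and $\PGSO_8$ twisted by triality, and established these identities in the sequel \cite{Tak26b}.
His proof realizes triality as a Weyl element of $E_6$.
It requires an irreducibility theorem for $E_6$, proved by computing $R$-groups, and a case-by-case evaluation of a double residue on the whole tempered spectrum of $\PGSO_8$.

In this paper, we give a simpler proof of the main theorem of \cite{Tak26a}, with the same hypothesis and the same conclusion (Theorem~\ref{thm:main}).
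It rests on three observations.
\begin{itemize}
\item
The orbital integral at triality is the convolution of two orbital integrals over reflections.
Each of them is computed by the intertwining operator for $\GL_1\times\SO_8\subset\SO_{10}$.
\item
The average of a unitary representation over a class of involutions is self-adjoint, so its phase is a sign.
The two classes are conjugate under $S_3$, so the two signs cancel.
This replaces the irreducibility theorem for $E_6$.
\item
The double residue need not be evaluated everywhere.
A one-line inequality shows that it is a measure, and only the masses at discrete parameters of $G_2$ matter.
These are read off directly or from a Poisson kernel.
\end{itemize}

No result of \cite{Tak26a} or \cite{Tak26b} is used, but the overall plan is Takanashi's: expand the orbital integral at triality spectrally, transfer it to $G_2$, and fix the constant by the Steinberg representation.
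The big cell formula for $\SO_{10}$ and the Poisson kernel also appear in his paper.
Like him, we take as known the results of Arthur, Xu, Gan--Savin and Gan recalled below, and the theorem of Beuzart-Plessis for $\SO_8$.
The proofs of Lemma~\ref{lem:degree} and Proposition~\ref{prop:singular} adapt arguments of Gan--Ichino \cite[Lemma 13.2]{GI14} and Kottwitz \cite{Kot88}, as do their counterparts in \cite{Tak26a}.

\subsection*{Outline of the paper}
\begin{itemize}
\item Sections~\ref{sec:notation}--\ref{sec:HII} fix notation, state the results we quote, and reduce the conjecture to \eqref{eq:HII}.
\item Section~\ref{sec:reflections} studies the average of a tempered representation over the reflections.
\item Section~\ref{sec:triality} applies this to the representations of $\PGSO_8$ that come from $G_2$.
\item Section~\ref{sec:endoscopy} states the character identities and transfers the orbital integral at triality.
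\item Section~\ref{sec:main} proves two limit formulas and deduces the main theorem.
\end{itemize}

\section{Notation and assumptions}\label{sec:notation}

\subsection{Local fields and local factors}

Let $F$ be a non-archimedean local field of characteristic $0$, with integers $\fo$, uniformizer $\varpi$ and residue field of order $q$.
There is no restriction on $q$.
Put $L_F=W_F\times\SL_2(\C)$, $\zeta(s)=(1-q^{-s})^{-1}$ and $\kappa=\zeta(1)$.
The conjecture does not depend on the additive character $\psi$ (see \cite[\S1]{HII08}), so we take $\psi$ of conductor $\fo$ and omit it from the notation.

For a tempered representation $\rho$ of $L_F$, the factor $\gamma(s,\rho)$ is holomorphic for $\mathrm{Re}(s)<1$ and nonzero for $0<\mathrm{Re}(s)<1$.
Its order of vanishing $n$ at $s=0$ is the multiplicity of the trivial representation $\one$ in $\rho$, and we put $\gamma^*(0,\rho)=\lim_{s\to0}\zeta(s)^n\gamma(s,\rho)$.
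We have $\gamma(s,\one)=\zeta(1-s)/\zeta(s)$.
If $\rho$ is self-dual with trivial determinant, then $\gamma(s,\rho)$ is real for real $s$.

\subsection{Groups and representations}

We identify algebraic groups with their $F$-points.
For a Levi subgroup $L$ of a split group $G$, we write $A_L$ for its split center, $W(L)$ for its Weyl group in $G$, and $\Pi_\disc(L)$ for its unitary discrete series.
The space of induced representations $i_L^G\sigma$ with $\sigma\in\Pi_\disc(L)$ is
\[
 \Temp(G)=\coprod_L\Pi_\disc(L)/W(L),
\]
where $L$ runs over conjugacy classes.
It is a countable disjoint union of compact components.
Every irreducible tempered representation is a constituent of exactly one of its points.

\subsection{The group $\PGSO_8$}

Let $V=F^8$ with the form $Q(z)=z_1z_8+z_2z_7+z_3z_6+z_4z_5$, and let $\Lambda=\fo^8$.
From now on $G=\PGSO(V)$, $K=G(\fo)$, and $H$ is the split group of type $G_2$.
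The simple roots of $G$ are
\[
 \beta_1=\epsilon_1-\epsilon_2,\quad \beta_2=\epsilon_2-\epsilon_3,\quad
 \beta_3=\epsilon_3-\epsilon_4,\quad \beta_4=\epsilon_3+\epsilon_4,
\]
and $\omega_1,\dots,\omega_4$ are the fundamental coweights.
The standard pinning gives the group $G\rtimes S_3$.
Let $a\in S_3$ exchange $\beta_3,\beta_4$, let $c\in S_3$ exchange $\beta_1,\beta_4$, and put
\[
 b=cac,\qquad \tau=ab.
\]
Then $G\rtimes\langle a\rangle=\PGO(V)$, and $a$ is the image of the reflection $r$ exchanging $z_4$ and $z_5$.
The fixed group $G_\tau$ of $\tau$ is split of type $G_2$, and it is also the fixed group of $S_3$.
In particular $H^1(F,G_\tau)=1$.

For a Levi subgroup $L\subset G$, let $L^\flat$ be its inverse image in $\SO(V)$.
Let $L_0$ be the standard Levi subgroup with simple roots $\beta_2,\beta_3$.
Then $L_0^\flat=\GL_1\times\GL_3$, the cocharacters $\omega_1,\omega_4$ form a basis of $X_*(A_{L_0})$, and $L_0/A_{L_0}=\PGL_3$.
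The automorphism $c$ preserves $L_0$, exchanges $\omega_1$ and $\omega_4$, and acts trivially on $\PGL_3$.
The group $W(L_0)$ has order $2$, and it acts on irreducible representations of $\PGL_3$ by duality.

\section{Local Langlands correspondence}\label{sec:LLC}

\subsection{Arthur's results for $\SO_{2n}$}

Every irreducible tempered representation $\pi$ of the split group $\SO_{2n}$, $n\ge2$, has a standard parameter $\phi_\pi$.
This is a tempered orthogonal representation of $L_F$ of dimension $2n$ and trivial determinant, and it does not change when $\pi$ is conjugated by $\GO_{2n}$.
Let $P=(\GL_1\times\SO_{2n})N$ be the standard parabolic subgroup of $\SO_{2n+2}$.
Let $I(t,\pi)$ be the representation induced from $\abs{\cdot}^t\boxtimes\pi$ along $P$, and let $J(t,\pi)$ be the standard intertwining operator from $P$ to its opposite.
The integral defining $J(t,\pi)$ converges absolutely for $t>0$ after pairing with a smooth vector \cite[IV.2.1]{Wal03}.

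\begin{theorem}[{\cite[Theorem 1.5.1, Proposition 2.3.1, \S\S6.5--6.6]{Art13}, \cite[Theorem 2.1]{Art89}, \cite{Her93}}]\label{thm:Arthur}
\leavevmode
\begin{enumerate}
\item
The representation $\pi$ is in the discrete series if and only if $\one\not\subset\wedge^2\phi_\pi$, that is, $\phi_\pi$ is a multiplicity-free sum of irreducible orthogonal representations.
\item
Let $\sigma=\sigma_1\boxtimes\dots\boxtimes\sigma_l\boxtimes\sigma_0$ be a discrete series representation of a Levi subgroup $\GL_{n_1}\times\dots\times\GL_{n_l}\times\SO_{2k}$ of $\SO_{2n}$, with $k\ne1$.
The representation induced from $\sigma$ is multiplicity free, and its constituents have standard parameter
$\phi_{\sigma_0}\oplus\bigoplus_{i\ge1}(\phi_{\sigma_i}\oplus\phi_{\sigma_i}^\vee)$.
\item
If $\one\subset\phi_\pi$, then $\pi$ is invariant under $\mathrm{O}_{2n}$ and $I(0,\pi)$ is irreducible.
\item
The standard intertwining operators are normalized by the Artin factors.
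In particular, let $\pi$ be induced from $\sigma$ as in {\rm(2)}.
In the compact picture, $\gamma(t,\phi_\pi)J(t,\pi)$ extends to a continuous function of $(t,\sigma)$ for $0\le t\le\frac12$, and it is unitary at $t=0$.
\end{enumerate}
\end{theorem}

Now let $\pi$ be a point of $\Temp(G)$ or a constituent of one.
Its pullback to $\SO(V)$ is a finite sum of irreducible tempered representations with a common standard parameter.
We denote this parameter by $\phi_\pi$, and we put $\phi'_\pi=\phi_{\pi\circ c}$.

\subsection{Xu's result on restriction}

\begin{theorem}[\cite{AP06}, {\cite[Corollary 4.2]{Xu18}}]\label{thm:Xu}
Let $\pi\in\Pi_\disc(G)$, and let $\widetilde\phi\colon L_F\to\Spin_8(\C)$ lift $\phi_\pi$.
The pullback of $\pi$ to $\SO(V)$ is multiplicity free.
Its length is the number of characters $\omega\colon W_F\to\ker(\Spin_8(\C)\to\SO_8(\C))$ such that $\omega\widetilde\phi$ is conjugate to $\widetilde\phi$.
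\end{theorem}

\subsection{Gan--Savin's results for $G_2$}

Gan and Savin divide the irreducible tempered representations of $H$ into packets $\Pi_\phi(H)$ indexed by the tempered parameters $\phi\colon L_F\to G_2(\C)$.
The discrete series correspond to the parameters with finite centralizer $S_\phi$.
Each $\pi^H\in\Pi_\phi(H)$ determines an irreducible representation $\rho_{\pi^H}$ of $\pi_0(S_\phi)$.
We write $\phi_7$ for the seven-dimensional representation attached to $\phi$.

\begin{theorem}[{\cite[Lemma 2.4, Theorem 12.3]{GS23}}]\label{thm:GS}
\leavevmode
\begin{enumerate}
\item
The parameter $\phi$ is determined by $\phi_7$.
For $\rho\colon L_F\to\SL_3(\C)$, the pair $\{\rho,\rho^\vee\}$ is determined by $\rho\oplus\rho^\vee$.
\item
If $\phi$ is discrete and $\one\subset\phi_7$, then $\phi$ comes from an irreducible $\rho\colon L_F\to\SL_3(\C)$, so that $\phi_7=\one\oplus\rho\oplus\rho^\vee$.
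In this case $\abs{S_\phi}$ is $6$ if $\rho$ is self-dual, and $3$ otherwise.
\item
If an irreducible tempered representation $\pi$ of $G$ is a theta lift from $\PGSp_6$, then some $\widetilde\phi\colon L_F\to\Spin_7(\C)$ satisfies $\phi_\pi=\one\oplus\mathrm{std}\circ\widetilde\phi$ and $\phi'_\pi=\mathrm{spin}\circ\widetilde\phi$.
\end{enumerate}
\end{theorem}

\begin{definition}
We call $\pi$ \emph{distinguished} if $\one\subset\phi_\pi$ and $\one\subset\phi'_\pi$.
Let $\cD\subset\Temp(G)$ be the set of distinguished points.
For a tempered parameter $\phi$ of $H$, let $\cD_\phi$ be the set of $\pi\in\cD$ with $\phi_\pi=\one\oplus\phi_7$, and let $\Pi^X_\phi$ be the set of irreducible constituents of points of $\cD_\phi$.
\end{definition}

The sets $\Pi_\phi^X$ are the distinguished packets of \cite{Tak26a}.
An irreducible tempered $\pi$ with $\one\subset\phi_\pi$ is a theta lift from $\PGSp_6$, by \cite[Theorem 4.7]{AG17} and \cite[Lemma 5.3]{BGS23}.
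If also $\one\subset\phi'_\pi$, then the parameter $\widetilde\phi$ of Theorem~\ref{thm:GS}(3) fixes an anisotropic spinor, and so it factors through $G_2(\C)$.
Hence
\begin{equation}\label{eq:partition}
 \cD=\coprod_\phi\cD_\phi,\qquad\text{and}\qquad \phi_\pi=\phi'_\pi=\one\oplus\phi_7\quad\text{for }\pi\in\cD_\phi .
\end{equation}

\section{The Hiraga--Ichino--Ikeda conjecture}\label{sec:HII}

\subsection{The Plancherel formula}

A split group and its unipotent radicals carry the measures given by Chevalley volume forms and $\psi$.
We give $A_L(\fo)$ volume $1$, and we compute the formal degree $d(\sigma)$ of $\sigma\in\Pi_\disc(L)$ with the resulting measure on $L/A_L$.
Let $\rd\sigma$ be the measure on $\Pi_\disc(L)$ that corresponds locally, through the central character, to the dual measure on the characters of $A_L$.
Let $j(\sigma)$ be the scalar $J_{P|\overline P}(\sigma)J_{\overline P|P}(\sigma)$.
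Its inverse is continuous in $\sigma$.
For any split group $G$ and $f\in\Cc(G)$, Harish-Chandra's formula \cite[VIII.1.1]{Wal03} is
\begin{equation}\label{eq:Plancherel}
 f(g)=\int_{\Temp(G)}\tr\bigl(\pi(g^{-1})\pi(f)\bigr)\rd\mu(\pi),\qquad
 \rd\mu=\sum_L\frac{1}{\abs{W(L)}}(i_L^G)_*\Bigl(\frac{d(\sigma)}{j(\sigma)}\rd\sigma\Bigr).
\end{equation}
The integrand is supported on finitely many components.

\subsection{The statement of the conjecture}

\begin{conjecture}[\cite{HII08}]\label{conj:HII}
Let $M$ be a Levi subgroup of a split group $G$.
Let $\sigma\in\Pi_\disc(M)$ have parameter $\phi$, and let $S_\phi^\natural$ be the centralizer of $\phi$ in the dual group of $M/A_M$.
Write $\Ad_M$ and $\Ad_{G/M}$ for the actions of $\widehat M$ on $\Lie\widehat M$ and on $\Lie\widehat G/\Lie\widehat M$.
\begin{enumerate}
\item We have $d(\sigma)=\dim\rho_\sigma\cdot\abs{\gamma^*(0,\Ad_M\circ\phi)}/\abs{S^\natural_\phi}$.
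\item For almost all $\sigma$, we have $j(\sigma)^{-1}=\abs{\gamma^*(0,\Ad_{G/M}\circ\phi)}$.
\end{enumerate}
\end{conjecture}

\subsection{Known cases}

Part (1) holds for $\GL_n$ and $\PGL_n$ \cite[\S3]{HII08}, for the Steinberg representation of $H$ \cite[\S3.3]{HII08}, and for $\SO_8$ \cite[Theorem 1.1]{BP25}.
For $\SO_8$, Theorem~\ref{thm:Arthur}(4) gives $j(\sigma)^{-1}=\abs{\gamma(0,\Ad_{G/M}\circ\phi)}$ for all $\sigma$.
The $j$-function is unchanged by a central isogeny, so this formula also computes $j(\sigma)$ for $\PGSO_8$.

\begin{proposition}\label{prop:proper}
For the group $H$, both parts of Conjecture~\ref{conj:HII} hold when $M\ne H$.
\end{proposition}

\begin{proof}
Here $M$ is $\GL_2$ or $\GL_1^2$, so (1) is known and $\sigma$ is generic.
The function $j(\sigma)^{-1}$ is a product of factors of relative rank one.
By \cite[Corollary 3.6]{Sha90}, each factor is the product of the Langlands--Shahidi factors $\abs{\gamma(0,\sigma,r_i)}^2$, where $r_i$ runs over the constituents of the dual nilradical.
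For products of $\GL_1$ and $\GL_2$, these are the Artin factors by \cite[Theorem 1.1]{HL21}.
This gives (2).
\end{proof}

For $M=H$, part (2) is trivial and part (1) is \eqref{eq:HII}.
So it remains to prove \eqref{eq:HII}.

\subsection{Formal degrees for $\PGSO_8$}

For a parameter $\phi$ of $H$ we have
\begin{equation}\label{eq:wedge}
 \wedge^2(\one\oplus\phi_7)=(\Ad\circ\phi)\oplus\phi_7\oplus\phi_7 .
\end{equation}
By Theorem~\ref{thm:Arthur}(1), a point of $\cD_\phi$ is therefore in the discrete series if and only if $\phi$ is discrete and $\one\not\subset\phi_7$.

\begin{lemma}\label{lem:degree}
Let $\phi$ be discrete with $\one\not\subset\phi_7$.
Then every $\pi\in\cD_\phi$ satisfies
\[
 d(\pi)=\frac{\abs{\gamma(0,\Ad\circ\phi)}\,\gamma(0,\phi_7)^2}{4\abs{S_\phi}}.
\]
\end{lemma}

\begin{proof}
The image $G^+$ of $\SO(V)$ is normal in $G$, of index $[F^\times:F^{\times2}]=4/\abs2$.
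The isogeny $\SO(V)\to G$ has kernel $\{\pm1\}$, and it multiplies the Chevalley form by $\pm2$.
Hence $\int_{G^+}=\frac{\abs2}{2}\int_{\SO(V)}$.
Let $k$ be the length of the pullback of $\pi$, and let $v$ be a unit vector in a constituent $\pi_1$.
The group $G$ permutes the $k$ mutually orthogonal constituents transitively.
So $\abs{\langle\pi(g)v,v\rangle}^2$ is supported on $4/(\abs2k)$ cosets of $G^+$.
By Schur orthogonality, its integral over each of them is $\frac{\abs2}{2}d(\pi_1)^{-1}$.
Thus $d(\pi)=\frac k2d(\pi_1)$.

View $\phi$ as a parameter in $\Spin_8(\C)$.
Let $S'$ and $S''$ be its centralizers in $\Spin_8(\C)$ and in $\SO_8(\C)$.
Taking commutators with $\phi$ identifies $S''/(S'/\{\pm1\})$ with the group of characters in Theorem~\ref{thm:Xu}.
So $k=2\abs{S''}/\abs{S'}$, and the formula for $\SO_8$ gives $d(\pi)=\abs{\gamma(0,\wedge^2\phi_\pi)}/\abs{S'}$.

Finally, $\phi$ fixes exactly one line in the standard representation and one in a half-spin representation.
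The group $S'$ acts on these lines by signs, and the center of $\Spin_8(\C)$ realizes all four pairs of signs.
The pointwise stabilizer of both lines is $G_2(\C)$.
Hence $\abs{S'}=4\abs{S_\phi}$, and we conclude by \eqref{eq:wedge}.
\end{proof}

\section{Reflections and intertwining operators}\label{sec:reflections}

For $z\in V$ with $Q(z)\ne0$, let $r_z$ be the reflection in $z$.
Let $X\subset Ga$ be the set of images of the reflections in $\PGO(V)$.
It is the conjugacy class of $a$, and it is identified with the variety of anisotropic lines in $V$, which is irreducible of dimension $7$.

The measure $\abs{Q(z)}^{-4}\rd z$ is invariant under similitudes.
Its quotient by the Haar measure of $F^\times$ giving $\fo^\times$ volume $1$ is a $G$-invariant measure $\rd x$ on $X$.
For $x=r_z$ with $z$ primitive in $\Lambda$, put $\abs x=\abs{Q(z)}\le1$.
Both $\abs x$ and $\rd x$ are invariant under conjugation by $K$ and by $a$.

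For $\pi\in\Temp(G)$ and $0<t\le\frac12$, define
\[
 T_t(\pi)=\int_X\abs x^t\pi(ax)\rd x,\qquad
 p_t(\pi)=\frac1{\zeta(2t)\gamma(t,\phi_\pi)},\qquad
 N_t(\pi)=p_t(\pi)^{-1}T_t(\pi).
\]
The number $p_t(\pi)$ is real.

\begin{proposition}\label{prop:reflection}
\leavevmode
\begin{enumerate}
\item
The integral $T_t(\pi)$ converges absolutely on matrix coefficients.
It defines a self-adjoint operator, which preserves each subrepresentation of $\pi$ and the fixed vectors of each principal congruence subgroup of $K$.
\item
In the compact picture, $N_t(i_L^G\sigma)$ extends continuously to $(t,\sigma)\in[0,\frac12]\times\Pi_\disc(L)$.
\item
If $\one\subset\phi_\pi$, then $N_0(\pi)$ is unitary and $N_0(\pi)\pi(g)=\pi(aga)N_0(\pi)$ for all $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V^+=Fv_+\oplus V\oplus Fv_-$, where $v_\pm$ is a hyperbolic pair, and let $B$ be the bilinear form of $Q$.
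The stabilizer $P$ of $Fv_+$ in $\SO(V^+)$ has a Levi factor consisting of the elements $m(u,h)$ that act by $u^{\pm1}$ on $v_\pm$ and by $h\in\SO(V)$ on $V$.
Its modulus character is $\abs u^8$.
Its unipotent radical $N$ consists of the elements
\[
 n(y)\colon\quad v_+\mapsto v_+,\qquad v\mapsto v-B(v,y)v_+,\qquad v_-\mapsto v_-+y-Q(y)v_+\qquad(y\in V).
\]
Define $\overline n(y)$ by exchanging the roles of $v_+$ and $v_-$.
Let $w\in\SO(V^+)$ exchange $v_+$ and $v_-$ and act by $r$ on $V$.
For $Q(y)\ne0$, the element $w\,n(y)\,\overline n(y/Q(y))$ sends $v_+$ to $-Q(y)^{-1}v_+$, and it sends $v\in V$ to $rr_yv$ modulo $v_+$.
Therefore
\[
 w\,n(y)\in N\,m(-Q(y)^{-1},rr_y)\,\overline n(-y/Q(y)).
\]

We regard $\pi$ also as a representation of $\SO(V)$.
For $\Psi\in\Cc(V)$ and $v\in\pi$, let $\varphi_t\in I(t,\pi)$ be the section supported on $P\overline N$ with $\varphi_t(\overline n(z))=\Psi(z)v$.
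We have $(J(t,\pi)\varphi_t)(w)=\int_V\varphi_t(w\,n(y))\rd y$.
The substitution $z=-y/Q(y)$ preserves $\abs{Q(y)}^{-4}\rd y$, so
\begin{equation}\label{eq:bigcell}
 (J(t,\pi)\varphi_t)(w)=\int_V\Psi(z)\abs{Q(z)}^{t-4}\pi(rr_z)v\rd z .
\end{equation}
When $\Psi$ is the characteristic function of $\Lambda$, the right side is $\zeta(2t)T_t(\pi)v$.
In that case $\varphi_t$ is independent of $(t,\sigma)$ in the compact picture.
This gives the convergence in (1), and (2) follows from Theorem~\ref{thm:Arthur}(4).
The invariance of $\abs x^t\rd x$ gives $T_t(\pi)\pi(k)=\pi(aka)T_t(\pi)$ for $k\in K$, and also
\begin{equation}\label{eq:selfadjoint}
 T_t(\pi)=\int_X\abs x^t\pi(xa)\rd x=T_t(\pi)^*.
\end{equation}
This completes the proof of (1).

Now assume $\one\subset\phi_\pi$, and let $\pi_1$ be an irreducible summand of $\pi$ under $\SO(V)$.
Let $R$ be the value of $\gamma(t,\phi_\pi)J(t,\pi_1)$ at $t=0$.
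Then $\varphi\mapsto(R\varphi)(w\,\cdot)$ is a unitary intertwining operator from $I(0,\pi_1)$ to $I(0,\pi_1\circ\Ad r)$.
By Theorem~\ref{thm:Arthur}(3) and Schur's lemma, it is induced by a unitary isomorphism $\pi_1\to\pi_1\circ\Ad r$.
Let $A$ be the direct sum of these isomorphisms over a decomposition of $\pi$.
Then \eqref{eq:bigcell} gives, for every $\Psi\in\Cc(V)$,
\begin{equation}\label{eq:limitPsi}
 \lim_{t\to0+}\gamma(t,\phi_\pi)\int_V\Psi(z)\abs{Q(z)}^{t-4}\pi(rr_z)v\rd z=\Psi(0)Av .
\end{equation}
In particular $N_0(\pi)=A$ is unitary.
Let $g\in\GSO(V)$ have similitude factor $\lambda$.
Multiplying the operator integral in \eqref{eq:limitPsi} by $\pi(rgr)$ on the left and by $\pi(g)^{-1}$ on the right replaces $\Psi$ by $\abs\lambda^{-t}\,\Psi\circ g^{-1}$.
This does not change the limit, so $\pi(rgr)A\pi(g)^{-1}=A$.
\end{proof}

\section{$\PGSO_8$ with triality}\label{sec:triality}

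\subsection{The canonical extension}

\begin{proposition}\label{prop:extension}
Let $\pi$ be an irreducible distinguished representation of $G$.
Then $\pi$ extends to a unitary representation $\widehat\pi$ of $G\rtimes S_3$.
The restriction $\widetilde\pi$ of $\widehat\pi$ to $G\tau$ does not depend on the extension, and
\[
 N_0(\pi\circ c)N_0(\pi)=\widehat\pi(b)\widehat\pi(a).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:reflection}(3), applied to $\pi$ and to $\pi\circ c$, shows that $\pi$ is invariant under $a$ and $b$.
These generate $S_3$.
Since $H^2(S_3,\C^\times)=0$, a unitary extension exists.
It is unique up to the sign character, which is trivial on $\tau$.

The operators $N_0(\pi)$ and $\widehat\pi(a)$ are proportional by Schur's lemma.
Both are unitary and self-adjoint, so $N_0(\pi)=\varepsilon\widehat\pi(a)$ with $\varepsilon=\pm1$.
Since $\widehat\pi(c)$ is an isomorphism from $\pi$ to $\pi\circ c$, we get
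$N_0(\pi\circ c)=\widehat\pi(c)N_0(\pi)\widehat\pi(c)^{-1}=\varepsilon\widehat\pi(b)$.
The result follows from $\varepsilon^2=1$.
\end{proof}

For a reducible point $\pi\in\cD$, we define $\widehat\pi$ and $\widetilde\pi$ as direct sums over the constituents.

\subsection{Trivial summands of the standard parameters}\label{ss:me}

Let $\pi=i_L^G\sigma\in\Temp(G)$.
Write a constituent of the pullback of $\sigma$ to $L^\flat$ as in Theorem~\ref{thm:Arthur}(2).
Let $m$ be the number of indices $i\ge1$ for which $\sigma_i$ is the trivial character of $\GL_1$.
Let $e\in\{0,1\}$ be the multiplicity of $\one$ in $\phi_{\sigma_0}$.
Then $\one$ occurs $2m+e$ times in $\phi_\pi$.
The $m$ factors $\GL_1$ give linearly independent cocharacters $\xi_1,\dots,\xi_m$ of $A_L$.
They are conjugate to $\omega_1$, and $\sigma$ is trivial on their images.

The same construction for $\pi\circ c$, transported back by $c$, gives numbers $m',e'$ and cocharacters $\xi'_1,\dots,\xi'_{m'}$ of $A_L$ conjugate to $\omega_4$.

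\begin{lemma}\label{lem:pair}
If $m,m'>0$, then each pair $(\xi_k,\xi'_l)$ is conjugate to $(\omega_1,\pm\omega_4)$.
In particular, $\xi_k$ and $\xi'_l$ are linearly independent, $L$ lies in a conjugate of $L_0$, and $e=e'=0$.
\end{lemma}

\begin{proof}
After conjugation, both cocharacters lie in the diagonal torus and $\xi_k=\omega_1=(1,0,0,0)$.
Then $\xi_l'=\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs.
The stabilizer of $\omega_1$ in the Weyl group moves $\xi'_l$ to $\pm\frac12(1,1,1,1)=\pm\omega_4$.
The centralizer of the pair is then $L_0=c(L_0)$, and $L_0^\flat$ has no factor $\SO_{2k}$ with $k\ge2$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\cD_\phi$ contains a point that is not in the discrete series, then this is its only point, and it is multiplicity free.
\end{lemma}

\begin{proof}
By the remark after \eqref{eq:wedge}, no point of $\cD_\phi$ is in the discrete series.
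Let $\pi=i_L^G\sigma\in\cD_\phi$.
We show that $\pi$ is multiplicity free and determined by $\phi_\pi$.
By \eqref{eq:partition} we have $(m,e)=(m',e')$, and $\phi_\pi$ determines this pair.

Suppose $m>0$.
By Lemma~\ref{lem:pair}, $\pi$ is induced from an irreducible tempered representation of $L_0/A_{L_0}=\PGL_3$.
If $\rho$ is its parameter, then $\phi_\pi=\one\oplus\one\oplus\rho\oplus\rho^\vee$.
This determines $\rho$ up to duality by Theorem~\ref{thm:GS}(1), and so it determines $\pi$.
The pullback of $\pi$ to $\SO(V)$ is induced from a single discrete series representation, so it is multiplicity free.

Suppose $m=0$, so that $e=e'=1$, and take $L$ standard.
Both $L^\flat$ and $c(L)^\flat$ have a factor $\SO_{2k}$ with $k\ge2$.
As $L\ne G$, its simple roots are $\beta_1,\beta_3,\beta_4$, and $L^\flat=\GL_2\times\SO_4$.
Since $\abs{W(L)}=2$, the commuting algebra of $\pi$ has dimension at most $2$, so $\pi$ is multiplicity free.
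By Proposition~\ref{prop:extension}, $\tau$ permutes the orbit $W(L)\sigma$.
This orbit has at most two elements, so $\tau$ fixes $\sigma$.

The factor $\GL_2\subset L^\flat$ and its two $\tau$-conjugates commute in $L$, and their cocharacters generate the coweight lattice.
So $L$ is the quotient of $\GL_2^3$ by a split central torus, and $\sigma$ is determined by its component $\sigma_1$ on the first factor.
By Theorem~\ref{thm:Arthur}(1) and (2), $\phi_\pi$ determines $\sigma_1$ up to duality.
The nontrivial element of $W(L)$ replaces $\sigma_1$ by its dual, so $\phi_\pi$ determines $\pi$.
\end{proof}

In all cases, therefore, $\Pi^X_\phi$ lists the constituents of the points of $\cD_\phi$ with their correct multiplicities.

\section{On twisted endoscopy for $\PGSO_8$ with triality and $G_2$}\label{sec:endoscopy}

\subsection{The character identities}

The group $H$ is the principal endoscopic group of $G\tau$ in the sense of \cite{KS99}: its datum consists of $s=1$ and the inclusion $G_2(\C)\subset\Spin_8(\C)$.
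The transfer factor of this datum is $1$.
Thus $f^H\in\Cc(H)$ is a \emph{transfer} of $f\in\Cc(G\tau)$ when, for every strongly $G$-regular $\gamma\in H$, the stable orbital integral of $f^H$ at $\gamma$ is the sum of the orbital integrals of $f$ over the classes with norm $\gamma$.
Here orbital integrals are normalized by the square roots of the Weyl discriminants.
We put $\widetilde\pi(f)=\int_Gf(g\tau)\widetilde\pi(g\tau)\rd g$.
The following is the hypothesis of the main theorem of \cite{Tak26a}.

\begin{conjecture}\label{conj:ECR}
If $\phi$ is a tempered parameter of $H$ and $f^H$ is a transfer of $f$, then
\[
 \sum_{\pi\in\Pi^X_\phi}\tr\widetilde\pi(f)=\sum_{\pi^H\in\Pi_\phi(H)}\dim\rho_{\pi^H}\cdot\tr\pi^H(f^H).
\]
\end{conjecture}

\begin{theorem}[{\cite[Corollary 4.8]{Gan25}}]\label{thm:surjective}
Every $f^H\in\Cc(H)$ is a transfer of some $f\in\Cc(G\tau)$.
\end{theorem}

\subsection{Matching at the orbit of $\tau$}

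Put $O(f)=\int_{G_\tau\backslash G}f(g^{-1}\tau g)\rd g$.
The class of $\tau$ is closed, so this integral converges absolutely.

\begin{proposition}\label{prop:singular}
There is a constant $C_1\ne0$ such that $f^H(1)=C_1O(f)$ whenever $f^H$ is a transfer of $f$.
\end{proposition}

\begin{proof}
Fix an anisotropic maximal torus $S\subset G_\tau$, with centralizer $T$ in $G$.
On $T\tau$, the norm is given by $T\to T/(1-\tau)T\cong S_H$ for a maximal torus $S_H\subset H$.
This map restricts to an isogeny $S\to S_H$.
Fix a generic $Y\in\Lie S$, with image $Y_H\in\Lie S_H$.
For large $n$, put $h_n=\exp(\varpi^{2n}Y)$.
Then $h_n\tau$ has centralizer $S$ and norm $\gamma_n=\exp(\varpi^{2n}Y_H)$.

The classes in $G\tau$ with norm $\gamma_n$ are parametrized by the kernel of $H^1(F,S)\to H^1(F,G)$.
This kernel is all of $H^1(F,S)$, because $H^1(F,G_\tau)=1$.
So these classes are represented by the elements $h\tau$, where $h$ runs over the classes of $G_\tau$ stably conjugate to $h_n$.

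Harish-Chandra descent \cite[I.4.1]{MW16} gives $f_\tau\in\Cc(G_\tau)$ whose unnormalized orbital integral at a semisimple $h$ near $1$ equals that of $f$ at $h\tau$.
In particular $f_\tau(1)=O(f)$.
The Weyl discriminants of $h_n\tau$ and $\gamma_n$ both have absolute value a constant times $q^{-24n}$.
Hence, for large $n$, the unnormalized stable orbital integrals of $f^H$ at $\gamma_n$ and of $f_\tau$ at $h_n$ agree up to a positive factor independent of $n$ and $f$.

By Shalika's germ expansion and the homogeneity of the germs, both are polynomials in $q^n$ for large $n$, and their constant terms come from the trivial unipotent class.
On an anisotropic torus, the germ of this class is a nonzero constant, which is the same for stably conjugate tori \cite{Rog81}.
So the constant terms are fixed nonzero multiples of $f^H(1)$ and $f_\tau(1)$.
\end{proof}

\section{Formal degree conjecture for $G_2$}\label{sec:main}

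\subsection{The limit formulas}

For $f\in\Cc(G\tau)$ and $0<t\le\frac12$, put
\[
 Z_t(f)=\int_X\int_X\abs x^t\abs{x'}^tf(x\cdot cx'c)\rd x\rd x' .
\]

\begin{theorem}\label{thm:geometric}
There is a constant $C_2>0$ such that $\lim_{t\to0+}Z_t(f)=C_2O(f)$ for all $f$.
\end{theorem}

\begin{theorem}\label{thm:spectral}
There is a real Radon measure $\nu$ on $\Temp(G)$, supported on $\cD$, such that for all $f$
\[
 \lim_{t\to0+}Z_t(f)=\int_\cD\tr\widetilde\pi(f)\rd\nu(\pi).
\]
If $\phi$ is discrete, then every $\pi\in\cD_\phi$ has mass
\begin{equation}\label{eq:mass}
 \nu(\{\pi\})=\frac{\abs{\gamma(0,\Ad\circ\phi)}}{\kappa^2\abs{S_\phi}}.
\end{equation}
\end{theorem}

\subsection{Proof of the geometric limit formula}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
The group $G$ acts by conjugation on the irreducible variety $X\times cXc$, of dimension $14$.
The stabilizer of $(a,b)$ is $G_\tau$, and $\dim G-\dim G_\tau=14$, so the orbit of $(a,b)$ is Zariski open.
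Its $F$-points form a single $G$-orbit because $H^1(F,G_\tau)=1$, and the complement has measure zero.
The product measure is invariant, so on this orbit it is a multiple of the measure on $G_\tau\backslash G$.
Since $g^{-1}ag\cdot g^{-1}bg=g^{-1}\tau g$, we obtain
\[
 \int_X\int_Xf(x\cdot cx'c)\rd x\rd x'=C_2O(f),
\]
with absolute convergence.
As $\abs x\le1$, the theorem follows by dominated convergence.
\end{proof}

\subsection{Proof of the spectral limit formula}

Put $p'_t(\pi)=p_t(\pi\circ c)$ and $\rd\nu_t=p_tp'_t\rd\mu$.
For $f\in\Cc(G\tau)$, define $f_0\in\Cc(G)$ by $f_0(g)=f(agb)$, and put
\[
 \Phi_t(\pi)=\tr\bigl(N_t(\pi\circ c)N_t(\pi)\pi(f_0)\bigr).
\]
By Proposition~\ref{prop:reflection}, $\Phi_t(\pi)$ is continuous on $[0,\frac12]\times\Temp(G)$.
It is supported on finitely many components, independent of $t$.

\begin{lemma}\label{lem:expansion}
For $t>0$ we have $Z_t(f)=\int\Phi_t\rd\nu_t$.
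For $\pi\in\cD$ we have $\Phi_0(\pi)=\tr\widetilde\pi(f)$.
\end{lemma}

\begin{proof}
We have $f(x\cdot cx'c)=f_0(g)$ with $g=(ax)\cdot c(x'a)c$.
Insert \eqref{eq:Plancherel}, and integrate first in $x$ and $x'$.
Since $g^{-1}=c(ax')c\cdot(xa)$, equation \eqref{eq:selfadjoint} turns $\pi(g^{-1})$ into $T_t(\pi\circ c)T_t(\pi)$.
This is the first formula, provided that the integrals can be interchanged.

Let $\Xi$ be Harish-Chandra's function on $G$.
We have $\abs{\tr(\pi(g^{-1})\pi(f_0))}\ll\Xi(g)$, uniformly in $\pi$ \cite{CHH88}.
Average over conjugation of $x$ by $K$, and use $\int_K\Xi(g_1kg_2)\rd k=\Xi(g_1)\Xi(g_2)$.
This gives
\[
 \int_X\int_X\abs x^t\abs{x'}^t\,\Xi(g)\rd x\rd x'=\Bigl(\int_X\abs x^t\,\Xi(ax)\rd x\Bigr)^2.
\]
The right side is finite by Proposition~\ref{prop:reflection}(1), because $\Xi$ is a matrix coefficient of a point of $\Temp(G)$.
So the interchange is justified.

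For $\pi\in\cD$, Proposition~\ref{prop:extension} gives $\Phi_0(\pi)=\tr(\widehat\pi(a)\pi(f_0)\widehat\pi(b))=\tr\widetilde\pi(f)$.
\end{proof}

\begin{lemma}\label{lem:bound}
Every $\pi\in\Temp(G)$ has a neighborhood on which the total variation of $\nu_t$ is bounded as $t\to0+$.
If $\pi\notin\cD$, the neighborhood can be chosen so that the total variation tends to $0$.
\end{lemma}

\begin{proof}
Write $\pi=i_L^G\sigma$, and use the notation of \S\ref{ss:me}.
The nearby points are induced from the twists $\sigma\otimes\chi_\lambda$ by unitary unramified characters, with $\lambda$ in a small ball $U$ of a real vector space.
Define linear forms $\lambda_k$ and $\lambda'_l$ by $\chi_\lambda\circ\xi_k=\abs{\cdot}^{i\lambda_k}$ and $\chi_\lambda\circ\xi'_l=\abs{\cdot}^{i\lambda'_l}$.
The formal degree is constant on $U$, so we must estimate $\int_U\abs{p_tp'_t}\,j^{-1}\rd\lambda$.

The standard parameter of the twist contains the characters $\abs{\cdot}^{\pm i\lambda_k}$ and $e$ copies of $\one$.
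The $\gamma$-factors of its other summands do not vanish near $(t,\lambda)=(0,0)$.
The representation $\Ad_{G/L}$ contains the characters $\abs{\cdot}^{i(\pm\lambda_k\pm\lambda_l)}$ for $k<l$, and also $\abs{\cdot}^{\pm i\lambda_k}$ if $e=1$.
The $\gamma$-factors of its other summands are bounded.
Hence
\[
 \abs{p_t}\ll t^{1-e}\prod_{k=1}^m\frac1{t^2+\lambda_k^2},\qquad
 j^{-1}\ll\prod_{k=1}^m\lambda_k^{2e}\prod_{k<l}(\lambda_k^2-\lambda_l^2)^2 .
\]
If $\abs{\lambda_k}$ is the smallest of the $\abs{\lambda_l}$, then
\[
 \abs{\lambda_k^2-\lambda_l^2}\le t^2+\lambda_l^2\qquad\text{for all }l.
\]
So the zeros of $j^{-1/2}$ cancel all the denominators but one, and we obtain
\begin{align}
 \abs{p_t}&\ll t^{1-e}&&\text{if }m=0,\label{eq:b1}\\
 \abs{p_t}\,j^{-1}&\ll1&&\text{if }m>0,\ e=1,\label{eq:b2}\\
 \abs{p_t}\,j^{-1/2}&\ll\sum_k\frac t{t^2+\lambda_k^2}&&\text{if }m>0,\ e=0.\label{eq:b3}
\end{align}
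The kernel $t/(t^2+u^2)$ has bounded integral over $u\in\mathbb R$, and $j^{-1}$ is bounded.
So $\int_U\abs{p_t}\,j^{-1}\rd\lambda\ll1$ in all three cases.
The same estimates hold for $p'_t$.

If $m'=0$, then \eqref{eq:b1} for $p'_t$ gives $\int_U\abs{p_tp'_t}\,j^{-1}\rd\lambda\ll t^{1-e'}$.
The case $m=0$ is symmetric.
This covers every $\pi\notin\cD$, since such a point has $m=e=0$ or $m'=e'=0$.

If $m,m'>0$, then $e=e'=0$ by Lemma~\ref{lem:pair}, and \eqref{eq:b3} gives
\[
 \abs{p_tp'_t}\,j^{-1}\ll\sum_{k,l}\frac t{t^2+\lambda_k^2}\cdot\frac t{t^2+\lambda_l'^{\,2}} .
\]
By the same lemma, $\lambda_k$ and $\lambda'_l$ are linearly independent, so each term has bounded integral over $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The set $\cD$ is closed, being the common zero set of $\gamma(0,\phi_\pi)$ and $\gamma(0,\phi'_\pi)$.
By Lemma~\ref{lem:bound} and a diagonal argument, there is a sequence $t\to0+$ along which $\nu_t$ converges weakly on every component, and the limit $\nu$ is supported on $\cD$.
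Since $\Phi_t\to\Phi_0$ uniformly, Lemma~\ref{lem:expansion} gives the formula for $\lim Z_t(f)$.
It remains to prove \eqref{eq:mass} for a discrete $\phi$.

\emph{Case 1: $\one\not\subset\phi_7$.}
A point $\pi\in\cD_\phi$ is in the discrete series, so it is isolated and $\mu(\{\pi\})=d(\pi)$.
As $t\to0$,
\[
 p_t(\pi)=p'_t(\pi)=\frac{\zeta(t)}{\zeta(2t)\,\zeta(1-t)\,\gamma(t,\phi_7)}\longrightarrow\frac2{\kappa\,\gamma(0,\phi_7)} .
\]
So \eqref{eq:mass} follows from Lemma~\ref{lem:degree}.

\emph{Case 2: $\phi_7=\one\oplus\rho\oplus\rho^\vee$, with $\rho$ irreducible.}
Let $\sigma$ be the discrete series representation of $L_0/A_{L_0}=\PGL_3$ with parameter $\rho$.
Then $\pi=i_{L_0}^G\sigma$ lies in $\cD_\phi$, and by Lemma~\ref{lem:unique} it is the only point of $\cD_\phi$.
By Theorem~\ref{thm:GS}(2), the stabilizer $W_\sigma$ of $\sigma$ in $W(L_0)$ has order $\abs{S_\phi}/3$.

Parametrize the unitary unramified twists of $\sigma$ by the values $e^{i\theta},e^{i\theta'}$ of the twisting character at $\omega_1(\varpi),\omega_4(\varpi)$.
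Then $\rd\sigma=\rd\theta\rd\theta'/(2\pi)^2$.
Put $\gamma_\rho=\gamma(0,\rho\oplus\rho^\vee)$, a nonzero real number.
Near $(t,\theta,\theta')=(0,0,0)$ we have
\[
 p_t=\frac{1-q^{-2t}}{\abs{1-q^{-t}e^{i\theta}}^2}\,u(t,\theta,\theta'),\qquad
 p'_t=\frac{1-q^{-2t}}{\abs{1-q^{-t}e^{i\theta'}}^2}\,u(t,\theta',\theta),
\]
where $u$ is continuous and $u(0,0,0)=\kappa^{-2}\gamma_\rho^{-1}$.
The two fractions are Poisson kernels.
Their product times $\rd\sigma$ converges weakly to the unit mass at $\sigma$.
Hence
\[
 \nu(\{\pi\})=\frac{1}{\abs{W_\sigma}}\cdot\frac{d(\sigma)}{j(\sigma)}\cdot\frac1{\kappa^4\gamma_\rho^2}.
\]

The Chevalley measure gives $A_{L_0}(\fo)$ volume $\kappa^{-2}$, whereas ours gives it volume $1$.
So the formula for $\PGL_3$ yields $d(\sigma)=\kappa^2\abs{\gamma(0,\Ad\circ\rho)}/3$, where $\Ad$ is the action on $\mathfrak{sl}_3$.
Since $\wedge^2\rho=\rho^\vee$, the representation $\Ad_{G/L_0}$ consists of three copies of $\rho\oplus\rho^\vee$, so $j(\sigma)^{-1}=\abs{\gamma_\rho}^3$.
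Therefore
\[
 \nu(\{\pi\})=\frac{\abs{\gamma(0,\Ad\circ\rho)\,\gamma_\rho}}{3\kappa^2\abs{W_\sigma}} .
\]
This is \eqref{eq:mass}, because $\Ad\circ\phi=(\Ad\circ\rho)\oplus\rho\oplus\rho^\vee$.
\end{proof}

\subsection{The proof of the Hiraga--Ichino--Ikeda conjecture for $G_2$}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:ECR} implies both parts of Conjecture~\ref{conj:HII} for $H=G_2$ and all its Levi subgroups, over every non-archimedean local field of characteristic $0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:proper}, it suffices to prove \eqref{eq:HII} for a discrete series representation $\pi^H$ of $H$.
Let $\phi$ be its parameter.
Choose a pseudo-coefficient $f^H\in\Cc(H)$ \cite{Clo86}: it has trace $1$ on $\pi^H$ and trace $0$ on every other irreducible tempered representation.
Then $f^H(1)=d(\pi^H)$ by the Plancherel formula.
By Theorem~\ref{thm:surjective}, $f^H$ is a transfer of some $f$.
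Proposition~\ref{prop:singular} and Theorems~\ref{thm:geometric} and \ref{thm:spectral} give
\[
 d(\pi^H)=\frac{C_1}{C_2}\int_\cD\tr\widetilde\pi(f)\rd\nu(\pi).
\]

By Conjecture~\ref{conj:ECR}, for each tempered parameter $\phi_1$ of $H$,
\[
 \sum_{\pi\in\cD_{\phi_1}}\tr\widetilde\pi(f)=
 \begin{cases}\dim\rho_{\pi^H}&\text{if }\phi_1=\phi,\\0&\text{otherwise.}\end{cases}
\]
If $\phi_1$ is not discrete, then $\cD_{\phi_1}$ has at most one point by Lemma~\ref{lem:unique}, so the integrand vanishes on it.
There are countably many discrete $\phi_1$, and for each of them the points of $\cD_{\phi_1}$ have the common mass \eqref{eq:mass}.
In view of \eqref{eq:partition}, we obtain
\[
 d(\pi^H)=\frac{C_1}{C_2\kappa^2}\cdot\frac{\dim\rho_{\pi^H}}{\abs{S_\phi}}\,\abs{\gamma(0,\Ad\circ\phi)} .
\]
The first factor does not depend on $\pi^H$.
It equals $1$, because \eqref{eq:HII} holds for the Steinberg representation.
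\end{proof}

\end{document}
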